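# The Entropy of Densely Sampled and Quantized Gaussian Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensors that apply a common scalar quantizer to a correlated field can compress their readings down to the joint entropy. Marco, Neuhoff, and their coauthors showed that this entropy diverges with the sensor density $N$ and bounded it from above, but its order of growth was left undetermined. We find this order for Gaussian fields with Matérn-type spectra, in every dimension $d$ and for every smoothness $\alpha$. It is $N^{1-\alpha/d}$ for $\alpha<1$, and $N^{(d-1)/(d-1+\alpha)}$ for $\alpha>1$ and $d\ge2$. The remaining cases involve logarithms, whose powers we also determine. For continuously differentiable ergodic Gaussian processes on the line we obtain the leading constant. The entropy per unit length is $(\min\{\rho,B\}+o(1))\log N$, where $\rho$ is the rate of threshold crossings and $B$ is the measure of the set on which the spectral density is positive.

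## I. Introduction

This paper concerns the compressibility of quantized data from a dense array of sensors. The motivating application is field gathering [1]. Here $N$ sensors measure a random field, apply the same scalar quantizer, and report to a collector. With ideal distributed coding, the total rate they need is the joint entropy of their readings. The collector can receive only a bounded number of bits per time slot, so this entropy limits how often the field can be observed. In one dimension, the same quantity is the bit rate of an oversampled scalar quantizer followed by an ideal entropy coder.

Adding sensors produces more data, but it also makes the data more redundant. We determine the balance between these effects by studying the field near the level sets of the quantizer thresholds.

### A. Our Contribution

Let $H_N$ be the joint entropy of the readings of $N$ sensors on a regular grid in the unit cube. Let $R_N$ be the entropy per unit volume when the same grid fills $\mathbb R^d$. For Matérn-type fields of smoothness $\alpha$, we prove that both have the following order, with upper and lower bounds that match up to constant factors.

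| Smoothness | $d=1$ | $d\ge2$ |
|---|---|---|
| $0<\alpha<1$ | $N^{1-\alpha}$ | $N^{1-\alpha/d}$ |
| $\alpha=1$ | $(\log N)^{3/2}$ | $N^{1-1/d}(\log N)^{1/(2d)}$ |
| $\alpha>1$ | $\log N$ | $N^{(d-1)/(d-1+\alpha)}$ |

*Table I. Order of growth of $H_N$ and $R_N$.*

For example, the exponential covariance gives $\sqrt N$ on the line and $N^{3/4}$ in the plane.

For continuously differentiable ergodic processes on the line, we prove that $H_N/\log N\to\rho$ and $R_N/\log N\to\min\{\rho,B\}$. This result allows the spectrum to occupy an arbitrary measurable set.

### B. Literature Review

Scaglione and Servetto [3] proposed that correlation could offset the growing traffic in a dense sensor network. Marco, Duarte-Melo, Liu, and Neuhoff [1] showed that with identical scalar quantizers the joint entropy nevertheless diverges. The total rate at a fixed distortion can be kept bounded by other architectures, such as distributed vector quantization [4], [5].

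The closest work is that of Marco and Neuhoff [2]. They prove that $H_N\to\infty$ for stationary processes that cross a threshold with positive probability. For Gaussian processes and uniform quantizers, they also find the asymptotic conditional entropy of one reading given its neighbor. At correlation $r$, it has order $\sqrt{1-r}\,\log(1/(1-r))$. Applied along grid lines, this gives $H_N=O(N^{1-\alpha/d}\log N)$ for $\alpha<1$ and $H_N=O(N^{1-1/d}\log N)$ for $\alpha>1$. Table I shows that the first bound is too large by a logarithm, and that the second is too large by a power of $N$ when $d\ge2$. We know of no earlier lower bound with a stated rate of growth. Numerical evaluation of the entropy rate at a fixed sampling rate is treated in [6].

The two constants in our one-dimensional result have antecedents. Shamai [7] used zero crossings to convey a logarithmically growing amount of information through oversampled signs. The quantity $B$ is Landau's sampling density [8]. In discrete time it is also the information dimension rate of a Gaussian process [9].

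Several of our techniques are adapted from other settings. Lower bounds built from disjoint bumps are standard in boundary estimation, where the related exponent $\alpha/(d-1+\alpha)$ appears [10]. Our code predicts local polynomials along a dyadic tree, as the surflet coder of [11] does for deterministic boundaries. The dimension count in the appendix uses the mass transport principle and its associated trace, in the manner of [12].

**Notation and Organization:** Logarithms are natural. We write $a\lesssim b$ if $a\le cb$ for a constant $c$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on the field and the quantizer, but not on the sensor density, the scale, or the size of the region. We take $N$ to be large throughout. For a random variable $V$, let $\|V\|_2=(\mathbb EV^2)^{1/2}$.

Section II gives the model. Section III proves the lower bounds in Table I. Section IV constructs the code, states the main theorem, and completes its proof. Section V concludes, and the appendix proves two lemmas.

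## II. System Model and Problem Formulation

Let $X=\{X(t)\}_{t\in\mathbb R^d}$ be a real, centered, stationary Gaussian field with unit variance and continuous paths. Write its covariance as $r(t)=\int e^{2\pi if\cdot t}F(df)$, and let $S$ be the density of the absolutely continuous part of $F$.

The quantizer has a nonempty set of thresholds $\Theta\subset\mathbb R$, finite or infinite, any two of which are at least $\Delta>0$ apart. Its cells are closed on the left and numbered by consecutive integers. We write $Q(x)$ for the number of the cell containing $x$.

If $Y$ is centered normal with variance in $[1/2,1]$ and density $p_Y$, then $\sum_{\theta\in\Theta}p_Y(\theta-x)$ is bounded in $x$. Hence, for $a\le b$,
$$\mathbb E\,\#\big(\Theta\cap[Y+a,Y+b]\big)\lesssim b-a. \tag{1}$$

Sensors are placed on the grid $n^{-1}\mathbb Z^d$, and $N=n^d$. For a positive integer $T$, let $\mathbf q$ be the vector of readings $Q(X(z))$ of the sensors $z\in[0,T)^d$, and let $H_N(T)=H(\mathbf q)$. We study
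$$H_N=H_N(1),\qquad R_N=\lim_{T\to\infty}T^{-d}H_N(T).$$
By subadditivity, the limit exists and $R_N\le H_N<\infty$. For independent snapshots of the field, $H_N$ is the minimum Slepian–Wolf sum rate [13]. We consider two classes of fields.

**Field Model 1.** The measure $F$ is absolutely continuous, and $S(f)\asymp(1+|f|)^{-2\alpha-d}$ for some $\alpha>0$.

This class contains the Matérn fields. The exponential covariance has $\alpha=1/2$. Put $\gamma=\min\{\alpha,1\}$, and for $0<s\le1$ define
$$\sigma(s)=\begin{cases}s^\alpha,&\alpha<1,\\ s\sqrt{\log(e/s)},&\alpha=1,\\ s,&\alpha>1.\end{cases}$$
The function $\sigma$ is increasing and satisfies
$$\sigma(s)\ge s^\alpha,\qquad \sigma(us)\ge u^\gamma\sigma(s)\quad(0<u\le1). \tag{2}$$
Integration in polar coordinates gives, for $|t|\le1$,
$$1-r(t)\asymp\int\min\{1,|f|^2|t|^2\}(1+|f|)^{-2\alpha-d}\,df\asymp\sigma(|t|)^2.$$
Consequently, for sufficiently close $t\ne t'$, the covariance matrix of
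$$\Big(X(t),\ \frac{X(t')-X(t)}{\sigma(|t-t'|)}\Big) \tag{3}$$
has both eigenvalues $\asymp1$. Indeed, its diagonal entries are $\asymp1$ and its off-diagonal entries tend to zero.

Let $s_j=2^{-j}$. Let $J$ be the largest $j\ge0$ with $Ns_j^{d+\alpha}\ge\sigma(s_j)$. This inequality then holds for all $j\le J$, and (2) gives $s_J\ge1/n$. Define
$$\psi(N)=\sum_{j=0}^Js_j^{-d}\sigma(s_j). \tag{4}$$
If $\gamma<d$, the terms grow geometrically, so $\psi(N)\asymp s_J^{-d}\sigma(s_J)$. Otherwise $d=1$ and $\alpha\ge1$. In that case $J\asymp\log N$, and the terms equal $1$ for $\alpha>1$ and $\sqrt{1+j\log2}$ for $\alpha=1$. Solving $Ns_J^{d+\alpha}\asymp\sigma(s_J)$ shows that $\psi(N)$ has the order listed in Table I.

**Field Model 2.** The dimension is $d=1$, the paths are continuously differentiable, and $F$ has no atoms.

We use three classical facts about this model [14], [15]. The process is ergodic. The crossing set $Z=\{t:X(t)\in\Theta\}$ has finite intensity, given by Rice's formula
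$$\rho=\frac{\|X'(0)\|_2}{\pi}\sum_{\theta\in\Theta}e^{-\theta^2/2}.$$
Finally, $X'$ almost surely has no zero on $Z$ (Bulinskaya's lemma). We let $B\in[0,\infty]$ be the Lebesgue measure of $\{f\in\mathbb R:S(f)>0\}$.

## III. Multiscale Lower Bound

**Theorem III.1.** *Under Field Model 1, $R_N\gtrsim\psi(N)$.*

The proof extracts one independent Gaussian coefficient from each dyadic cube. It then counts the coefficients about which the readings reveal a fixed amount of information.

A cube of level $j$ is a set $C=z_C+[0,s_j)^d$ with $z_C\in s_j\mathbb Z^d$. Its core is $C^\circ=z_C+s_j[1/4,3/4]^d$. Fix a smooth function $0\le\varphi\le1$ that is supported in $(0,1)^d$ and equals $1$ on $[1/4,3/4]^d$. Put
$$b_C(t)=s_j^\alpha\,\varphi\big((t-z_C)/s_j\big).$$
The following lemma is proved in the appendix.

**Lemma III.2.** *There is a constant $\kappa>0$ such that, on the sensors in $[0,T)^d$, the field can be represented in distribution as*
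$$X=Y+\kappa\sum_C\xi_Cb_C.$$
*The sum is over the cubes in $[0,T)^d$ of levels $0,\dots,J$. The $\xi_C$ are independent standard normal variables. The vector $Y$ is centered Gaussian, is independent of them, and satisfies $\operatorname{cov}(Y)\succeq\frac12\operatorname{cov}(X)$.*

*Proof of Theorem III.1.* Let $\mathcal G_j$ be generated by $Y$ and the coefficients of levels below $j$. Let $U_j$ be the corresponding part of $X$, including $Y$. Its covariance lies between $\frac12\operatorname{cov}(X)$ and $\operatorname{cov}(X)$, so the assertion about (3) also holds for $U_j$. The chain rule and the independence of the coefficients give
$$H(\mathbf q)\ge\sum_{j=0}^J\ \sum_{C\text{ of level }j}I(\xi_C;\mathbf q\mid\mathcal G_j). \tag{5}$$

Fix a threshold $\theta$ and a cube $C$ of level $j$, and write $s=s_j$. Let $E_C\in\mathcal G_j$ be the event that some sensor $z\in C^\circ$ satisfies $|U_j(z)-\theta|\le s^\alpha$. On $E_C$, take the first such sensor in a fixed ordering. Conditionally on $\mathcal G_j$,
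$$s^{-\alpha}(X(z)-\theta)=a+\kappa\xi_C+\zeta,\qquad|a|\le1.$$
Here $\zeta$ collects the finer levels. It is centered normal, is independent of $\xi_C$, and has variance at most $\kappa^2\sum_{i\ge1}4^{-i\alpha}$.

The bit $V=1\{X(z)\ge\theta\}$ is determined by $\mathbf q$ and $\mathcal G_j$. By Gaussian integration by parts, its conditional covariance with $\xi_C$ is $\kappa$ times the density of $\kappa\xi_C+\zeta$ at $-a$. This is at least a constant $c_0>0$. Since $\operatorname{var}(V)\le1/4$, observing $V$ reduces the mean square error for $\xi_C$ by at least $4c_0^2$. The Gaussian maximum entropy bound then shows that $V$ carries at least $-\frac12\log(1-4c_0^2)\ge2c_0^2$ nats about $\xi_C$. Thus
$$I(\xi_C;\mathbf q\mid\mathcal G_j)\gtrsim\mathbb P(E_C). \tag{6}$$
It remains to show that $\mathbb P(E_C)\gtrsim\sigma(s)$ on enough levels.

*Case 1: $\gamma<d$.* We use only the level $j=J-2$, for which $s\ge4/n$. The core contains $M\asymp Ns^d$ sensors, and $Ms^\alpha\gtrsim\sigma(s)$. Let $\nu$ count those with $|U_j(z)-\theta|\le s^\alpha$. Then $\mathbb E\nu\asymp Ms^\alpha$.

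By (3), the joint density of $U_j(z)$ and $U_j(z')$ is $\lesssim1/\sigma(|z-z'|)$. There are $O(k^{d-1})$ sensors at sup-norm distance $k/n$ from $z$. Hence (2) gives, with $z'$ ranging over the core,
$$\sum_{z'\ne z}\frac1{\sigma(|z-z'|)}\lesssim\frac1{\sigma(s)}\sum_{1\le k\le ns}k^{d-1}\Big(\frac{ns}k\Big)^\gamma\lesssim\frac M{\sigma(s)}.$$
It follows that
$$\mathbb E\nu^2\lesssim Ms^\alpha+\frac{(Ms^\alpha)^2}{\sigma(s)}\lesssim\frac{(Ms^\alpha)^2}{\sigma(s)}.$$
Therefore $\mathbb P(E_C)\ge(\mathbb E\nu)^2/\mathbb E\nu^2\gtrsim\sigma(s)$. There are $T^ds^{-d}$ cubes at this level, so (5) and (6) give $R_N\gtrsim s^{-d}\sigma(s)\asymp\psi(N)$.

*Case 2: $d=1$ and $\alpha\ge1$.* Fix $j_0$ so that (3) applies at distances up to $s_{j_0}$. We use all levels $j\ge j_0$ with $s=s_j\ge N^{-1/(4\alpha)}$. These levels do not exceed $J$.

Let $z$ and $z'$ be the first and last sensors in $C^\circ$, and put $\sigma_0=\sigma(z'-z)\asymp\sigma(s)$. The density of the vector (3), formed from $U_j$, is bounded below on compact sets. Integrating it over $(\theta-\sigma_0,\theta)\times(1,2)$ yields
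$$\mathbb P\big(U_j(z)<\theta<U_j(z')\big)\gtrsim\sigma(s).$$
On this event $E_C$ holds, unless $U_j$ changes by more than $s^\alpha$ between two neighboring sensors of the core. By Chebyshev's inequality, such a change has probability
$$\lesssim Ns\,\frac{\sigma(1/N)^2}{s^{2\alpha}}\lesssim s\,\frac{\log N}{\sqrt N}=o(\sigma(s)).$$
So again $\mathbb P(E_C)\gtrsim\sigma(s)$. The levels used run from $j_0$ to a constant multiple of $\log N$, and they account for a constant fraction of (4). $\square$

## IV. Upper Bounds and Growth Rates

We now construct a prefix code whose expected length matches Theorem III.1. We then sharpen both bounds for Field Model 2.

### A. Key ingredients

*1) Local approximation:* Assume Field Model 1 and let $m=\lfloor\alpha\rfloor$. For a dyadic cube $C$ of side $s$, define the seminorms
$$O_C(X)=\sup_{t,t'\in C}|X(t)-X(t')|,\qquad W_C(X)=s^{-\alpha}\min_{\deg P\le m}\ \sup_{t\in C}|X(t)-P(t)|.$$

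**Proposition IV.1.** *We have $\|O_C(X)\|_2\lesssim\sigma(s)$ and $\|W_C(X)\|_2\lesssim1$.*

*Proof.* Suppose a centered stationary Gaussian field has spectral measure $F_0$ with $\int(1+|f|)^\gamma F_0(df)\le a^2$. Its increments then have variance $\lesssim a^2|t-t'|^\gamma$. By Dudley's bound and Gaussian concentration [15], the supremum of its absolute value over the unit cube has $L^2$ norm $\lesssim a$.

Split $X=X_1+X_2$ into the frequencies $|f|\le1/s$ and $|f|>1/s$. We apply the preceding fact three times.

The field $t\mapsto s^{-\alpha}X_2(z_C+st)$ has spectral density $\lesssim|f|^{-2\alpha-d}1_{|f|>1}$. Since $\gamma<2\alpha$, we get $\|\sup_C|X_2|\|_2\lesssim s^\alpha$.

The first derivatives of $t\mapsto X_1(z_C+st)$ have spectrum in the unit ball and variance $\lesssim s^2\int_{|f|\le1/s}|f|^2S(f)\,df\lesssim\sigma(s)^2$. Together with (2) and the bound on $X_2$, this proves the first claim.

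The derivatives of order $m+1$ of $t\mapsto s^{-\alpha}X_1(z_C+st)$ have spectral density $\lesssim|f|^{2m+2-2\alpha-d}1_{|f|\le1}$. This is integrable because $m+1>\alpha$. Taking $P$ to be the Taylor polynomial of $X_1$ at $z_C$ proves the second claim. $\square$

*2) Proximity to a threshold:* The code spends bits only where the field is near a threshold. The next estimate bounds the probability of this event and the local cost together, without losing a logarithm.

**Proposition IV.2.** *Let $p$ and $p'$ be continuous seminorms on $C([0,1]^d)$, and put $u=\|p(X)\|_2$ and $v=\|p'(X)\|_2$. For $z\in[0,1]^d$ and $\varepsilon\ge0$,*
$$\mathbb E\Big[(1+p'(X))\,1\{\operatorname{dist}(X(z),\Theta)\le p(X)+\varepsilon\}\Big]\lesssim(1+v)(u+\varepsilon).$$
*The constant depends only on $\Delta$.*

*Proof.* Write $X=\xi\,r(\cdot-z)+Y$, where $\xi=X(z)$ is independent of $Y$. Conditional Jensen inequalities give $p(r(\cdot-z))\le u$ and $\|p(Y)\|_2\le u$, and likewise for $p'$. Hence
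$$p(X)\le u|\xi|+p(Y),\qquad1+p'(X)\le(1+|\xi|)(1+v+p'(Y)).$$
In any unit interval, the points within distance $b$ of $\Theta$ have measure $\lesssim b$. Summing over unit intervals against the normal density gives
$$\mathbb E\big[(1+|\xi|)\,1\{\operatorname{dist}(\xi,\Theta)\le u|\xi|+b\}\big]\lesssim u+b.$$
Apply this conditionally on $Y$ with $b=p(Y)+\varepsilon$, and then use the Cauchy–Schwarz inequality. $\square$

### B. Growth of the entropy: Overview

Any prefix code from which the readings can be recovered bounds $H_N$, even if its encoder sees the whole field. Our code describes the field with increasing accuracy, but only near the level sets of the thresholds.

Call a dyadic cube in $[0,1)^d$ *active* if $Q\circ X$ is not constant on it. The unit cube is always treated as active. The parent of an active cube is then active.

Let $D$ be the number of monomials in $d$ variables of degree at most $m$. For an active cube $C$ of side $s$, put $K_C=\lceil W_C(X)\rceil+D$. Consider the polynomials $s^\alpha P((t-z_C)/s)$, where $P$ has integer coefficients and degree at most $m$. Rounding a best approximation shows that one of them, $P_C$, satisfies
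$$\sup_C|X-P_C|\le K_Cs^\alpha. \tag{7}$$
We take the first such polynomial in a fixed enumeration.

The unit cube is given a fictitious parent with polynomial $0$ and integer $\lceil\sup_{[0,1]^d}|X|\rceil$, which is sent first in unary. The encoder then visits the active cubes of levels $0,\dots,J$ in order. At a cube $C$ with parent $C'$, it proceeds as follows.

1. It sends $K_C$ in unary.
2. It sends $P_C$. By (7), $\sup_C|P_C-P_{C'}|\le(K_C+2^\alpha K_{C'})s^\alpha$. This leaves $O((K_C+K_{C'})^D)$ candidates, so $O(K_C+K_{C'})$ bits suffice.
3. If the level is below $J$, it indicates which children are active and sends the constant value of $Q\circ X$ on each inactive child. By (7), each such value has $O(K_C)$ candidates.
4. If the level is $J$, it considers each sensor $z\in C$. The decoder knows that $X(z)$ lies in the closed interval with center $P_C(z)$ and radius $K_Cs^\alpha$. If this interval contains no threshold, nothing is sent. Otherwise the reading is sent with $O(K_C)$ bits.

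The decoder always knows the format of the next item, so the code is prefix-free. It recovers every reading. Refinement stops at level $J$ because that is where refining the polynomials costs as much as sending the remaining ambiguous readings. We can now state the main result.

**Theorem IV.3.**

*(i) Under Field Model 1, $R_N\asymp H_N\asymp\psi(N)$. Thus both quantities have the order given in Table I.*

*(ii) Under Field Model 2,*
$$\lim_{N\to\infty}\frac{H_N}{\log N}=\rho,\qquad\lim_{N\to\infty}\frac{R_N}{\log N}=\min\{\rho,B\}.$$

The two limits in (ii) can differ. For a flat spectrum on $[-W,W]$ we have $B=2W$. A sign quantizer gives $\rho=B/\sqrt3$, while a uniform quantizer of unit step gives $\rho\approx1.45B$. In the latter case, coding long records jointly lowers the leading constant.

### C. Proof of Theorem IV.3

We begin with (i). The unit cube and its fictitious parent contribute $O(1)$ expected bits. If any other cube $C$ is active, then $\operatorname{dist}(X(z_C),\Theta)\le O_C(X)$. Propositions IV.1 and IV.2 therefore give
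$$\mathbb E[K_C\,1\{C\text{ active}\}]\lesssim\sigma(s).$$
Charge the term $K_{C'}$ in step 2 to the parent, which has $2^d$ children. Steps 1–3 then have total expected length $\lesssim\psi(N)$.

In step 4, a sensor $z$ incurs a cost only if $\operatorname{dist}(X(z),\Theta)\le2K_Cs_J^\alpha$. Apply Proposition IV.2 with $p=2s_J^\alpha W_C$, $p'=W_C$, and $\varepsilon=2(D+1)s_J^\alpha$. The expected cost per sensor is $\lesssim s_J^\alpha$. By the maximality of $J$,
$$Ns_J^\alpha\lesssim s_J^{-d}\sigma(s_J)\le\psi(N).$$
Hence $H_N\lesssim\psi(N)$. Together with Theorem III.1 and $R_N\le H_N$, this proves (i).

For the rest of the section, assume Field Model 2. Write $X_k=X(k/N)$ and $q_k=Q(X_k)$.

**Lemma IV.4.** *We have $H_N\le\rho\log N+O(1)$. If $B<\infty$, then also $R_N\le(B+o(1))\log N$.*

*Proof.* The geometric law maximizes entropy on the nonnegative integers for a given mean. Hence an integer variable with mean absolute value at most $\mu$ has entropy at most
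$$\chi(\mu)=(1+\mu)\log(1+\mu)-\mu\log\mu+\mu\log2.$$
The function $\chi$ is increasing and concave, and $\chi(\mu)=\mu\log(1/\mu)+O(\mu)$ near zero.

The difference $|q_{k+1}-q_k|$ is at most the number of crossings between the two sensors, whose mean is $\rho/N$. Thus $H_N\le H(q_0)+N\chi(\rho/N)$. This proves the first claim, which is the nearest-neighbor bound of [2].

For the second claim, let $\Sigma$ be the covariance matrix of $X_0,\dots,X_{NT-1}$. Observe these samples in independent Gaussian noise of variance $\varepsilon=N^{-1}(\log N)^{-4}$. The mutual information is $I_T=\frac12\log\det(I+\Sigma/\varepsilon)$. By the Szegő–Kolmogorov theorem [16], in which the singular part of the spectrum does not contribute,
$$\frac{I_T}T\to i_N:=\frac12\int_{-N/2}^{N/2}\log\Big(1+\frac N\varepsilon\sum_{l\in\mathbb Z}S(f+lN)\Big)df.$$
The folded density has integral at most $1$ and is positive on a set of measure at most $B$. So $i_N=0$ if $B=0$. Otherwise Jensen's inequality gives
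$$i_N\le\frac B2\log\Big(1+\frac N{B\varepsilon}\Big)=(B+o(1))\log N.$$

Let $\hat X_k$ be the conditional mean of $X_k$ given the observations, and let $v_k$ be its mean square error. Since $x/(1+x)\le\log(1+x)$,
$$\sum_kv_k=\varepsilon\operatorname{tr}\big(\Sigma(\Sigma+\varepsilon I)^{-1}\big)\le2\varepsilon I_T.$$
For large $T$, the average of the $v_k$ is therefore $\lesssim N^{-2}(\log N)^{-3}$.

We also have $\mathbb E|q_k-Q(\hat X_k)|\lesssim\sqrt{v_k}$. For $v_k\le1/2$, this follows from (1), because $\hat X_k$ is independent of its error. For $v_k>1/2$, it follows from $|Q(x)-Q(y)|\le1+|x-y|/\Delta$.

The entropy $H(\mathbf q)$ is at most $I_T$ plus the sum of the entropies of $q_k-Q(\hat X_k)$. By concavity,
$$R_N\le i_N+N\chi\big(O(N^{-1}(\log N)^{-3/2})\big)=i_N+o(1).\qquad\square$$

The lower bounds in (ii) come from the fact that each change in the readings determines a sample to within about $1/N$. Let $A=\{k:0\le k\le NT-2,\ q_{k+1}\ne q_k\}$, and let $\Sigma_A$ be the corresponding principal submatrix of $\Sigma$.

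**Lemma IV.5.** *Uniformly for large $N$,*
$$H_N(T)\ge\tfrac12\,\mathbb E\log\det(I+N^2\Sigma_A)-O(T).$$

*Proof.* Fix a value $q$ of $\mathbf q$ that has positive probability. For $k\in A$, let $\theta_k$ be the endpoint of cell $q_k$ that faces cell $q_{k+1}$. Define
$$\Phi_q(x)=\frac{N^2}2\sum_{k\in A}(x_k-\theta_k)^2.$$
A Gaussian integral and Jensen's inequality give
$$\det(I+N^2\Sigma_A)^{-1/2}\ge\mathbb Ee^{-\Phi_q(X)}\ge\mathbb P(\mathbf q=q)\,e^{-\mathbb E[\Phi_q(X)\mid\mathbf q=q]}.$$
Take logarithms and average over $q$. It remains to bound $\mathbb E\Phi_{\mathbf q}(X)$.

For $k\in A$ we have $|X_k-\theta_k|\le|X_{k+1}-X_k|$. The increment is independent of the midpoint $(X_k+X_{k+1})/2$. Hence (1) gives
$$\mathbb E\big[(X_{k+1}-X_k)^2\,1\{k\in A\}\big]\lesssim\mathbb E|X_1-X_0|^3\lesssim N^{-3}.$$
Summing over $k$ yields $\mathbb E\Phi_{\mathbf q}(X)\lesssim T$. $\square$

This already proves the first limit in (ii). Let $t_1,\dots,t_l$ be the crossings in $(0,1)$. Almost surely, for large $N$ they give distinct indices in $A$, and the corresponding submatrix of $\Sigma_A$ converges to $(r(t_i-t_j))_{i,j}$. This limit is positive definite, because a nonzero trigonometric polynomial has only countably many zeros and $F$ has no atoms. Fatou's lemma gives $\liminf H_N/\log N\ge\mathbb El=\rho$.

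For the entropy rate, we must count the eigenvalues of $\Sigma_A$ that stay away from zero as $T\to\infty$. We may assume $B>0$. Fix a bounded symmetric set $\Omega$, of measure $|\Omega|>0$, on which $S\ge c_\Omega>0$.

Let $\mathcal H$ be the space of real $L^2$ functions whose Fourier transforms vanish outside $\Omega$. Its elements extend to entire functions, and differentiation is a bounded operator on it. Let $k_t\in\mathcal H$ be the reproducing kernel, so that $\langle g,k_t\rangle=g(t)$ and $\|k_t\|^2=|\Omega|$.

For a $\delta$-separated set $\Lambda\subset\mathbb R$, the Sobolev inequality on disjoint intervals gives
$$\sum_{z\in\Lambda}\ \sup_{|t-z|\le\delta/4}g(t)^2\le c(\delta,\Omega)\|g\|^2,\qquad g\in\mathcal H. \tag{8}$$
Hence the operator $L_\Lambda:\ell^2(\Lambda)\to\mathcal H$ given by $L_\Lambda c=\sum_zc_zk_z$ is bounded. Let $\Gamma_\Lambda$ be the projection onto $(\ker L_\Lambda)^\perp$, and let $e_z$ denote the standard basis vectors.

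Let $Z_\delta$ consist of the crossings $z$ that satisfy $|X'(z)|\ge\delta$ and have no other crossing within distance $\delta$. Its intensity $\rho_\delta$ increases to $\rho$ as $\delta\downarrow0$. The next lemma, proved in the appendix, says that sampling on $Z_\delta$ has the largest possible rank per unit length.

**Lemma IV.6.** *We have*
$$\mathbb E\sum_{z\in Z_\delta\cap[0,1)}\langle\Gamma_{Z_\delta}e_z,e_z\rangle\ge\min\{\rho_\delta,|\Omega|\}.$$

Put $G=L_{Z_\delta}^*L_{Z_\delta}$, and let $G_T$ be its restriction to the points in $[0,T-1)$. For $\eta>0$, let $\nu_T$ count the eigenvalues of $G_T$ that are at least $\eta^2$. The function $x/(x+\eta)$ is concave, is at most $1$, and is at most $\eta$ on $[0,\eta^2]$. Jensen's inequality in an eigenbasis of $G_T$ therefore gives
$$\nu_T\ge\sum_{z\in Z_\delta\cap[0,T-1)}\Big(\langle G(G+\eta I)^{-1}e_z,e_z\rangle-\eta\Big).$$
As $\eta\downarrow0$, the operator $G(G+\eta I)^{-1}$ increases to $\Gamma_{Z_\delta}$. By stationarity and Lemma IV.6,
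$$\liminf_{\eta\downarrow0}\ \liminf_{T\to\infty}\frac{\mathbb E\nu_T}T\ge\min\{\rho_\delta,|\Omega|\}. \tag{9}$$

For $N>1/\delta$, the points $z\in Z_\delta\cap[0,T-1)$ almost surely give distinct indices $\lfloor Nz\rfloor\in A$. For $g\in\mathcal H$, the Cauchy–Schwarz inequality gives
$$\sum_z\big|g(z)-g(\lfloor Nz\rfloor/N)\big|^2\le N^{-1}\|g'\|^2.$$
So moving these points to the grid changes the operator $L$ by at most $\eta/2$ in norm, once $N$ exceeds a bound that depends only on $\Omega$ and $\eta$. The Gram matrix of the moved points then has at least $\nu_T$ eigenvalues of size at least $\eta^2/4$.

Since $S\ge c_\Omega$ on $\Omega$, the corresponding principal submatrix of $\Sigma_A$ dominates $c_\Omega$ times this Gram matrix. By interlacing,
$$\log\det(I+N^2\Sigma_A)\ge\nu_T\log(1+c_\Omega\eta^2N^2/4).$$
Lemma IV.5 and (9) now give $\liminf R_N/\log N\ge\min\{\rho_\delta,|\Omega|\}$. Let $\delta\downarrow0$ and $|\Omega|\uparrow B$. Together with Lemma IV.4, this completes the proof of Theorem IV.3. $\square$

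## V. Conclusion

We have determined the order of growth of the entropy of identically quantized samples for all Matérn-type Gaussian fields, and the leading constant for continuously differentiable ergodic processes on the line. For a planar field with exponential covariance, a collector with a fixed receiving rate needs at least order $N^{3/4}$ time slots per snapshot.

The analysis of the code never uses the grid, so the upper bound holds for any placement of $N$ sensors in the unit cube. It also uses only the upper bound on $S$. Hence $H_N=N^{o(1)}$ whenever the field has a spectral density that decays faster than every power.

Two questions remain. We have not found the precise order for such infinitely smooth fields when $d\ge2$. We have also not found leading constants outside Field Model 2. Their existence would require more than two-sided bounds on the spectrum.

## Appendix: Proofs of Technical Lemmas

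### A. Proof of Lemma III.2

Put $\beta=\alpha+d/2$, fix an integer $l>\beta$, and define $w_j(f)=s_j^{-2\beta}(1+s_j|f|)^{2l}$. Summing separately over $s_j|f|\le1$ and $s_j|f|>1$ gives
$$\sum_{j\ge0}w_j(f)^{-1}\lesssim(1+|f|)^{-2\beta}\lesssim S(f).$$

Let $g=\sum_Ca_Cb_C$, and let $g_j$ be its part at level $j$. Bumps of the same level have disjoint supports. Computing the $L^2$ norms of the derivatives of $g_j$ up to order $l$ therefore gives
$$\int w_j|\hat g_j|^2\lesssim\sum_{C\text{ of level }j}a_C^2.$$
By the Cauchy–Schwarz inequality, $|\hat g|^2\le(\sum_jw_j^{-1})(\sum_jw_j|\hat g_j|^2)$. Hence $\int|\hat g|^2/S\le c_1\sum_Ca_C^2$ for a constant $c_1$.

For real weights $\mu_z$ on the sensors, Fourier inversion and the Cauchy–Schwarz inequality give
$$\Big(\sum_z\mu_zg(z)\Big)^2\le\Big(\int\frac{|\hat g|^2}S\Big)\operatorname{var}\Big(\sum_z\mu_zX(z)\Big).$$
Maximizing over $\sum_Ca_C^2=1$ shows that $\sum_Cb_Cb_C^{\mathrm T}\preceq c_1\operatorname{cov}(X)$ on the sensors. Take $\kappa^2=1/(2c_1)$, and give $Y$ the covariance $\operatorname{cov}(X)-\kappa^2\sum_Cb_Cb_C^{\mathrm T}$. $\square$

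### B. Proof of Lemma IV.6

Let $\tilde X$ be an independent copy of $X$. Call a random set or operator *equivariant* if it is a measurable function of $(X,\tilde X)$ that commutes with time shifts. We first record a mass transport identity.

**Lemma A.1.** *Let $\Lambda$ be an equivariant $\delta$-separated set, and let $L:\ell^2(\Lambda)\to\mathcal H$ be bounded and equivariant. Let $\Pi$ project onto the closure of its range, and let $\Gamma$ project onto $(\ker L)^\perp$. For every $t$,*
$$\mathbb E\|\Pi k_t\|^2=\mathbb E\sum_{z\in\Lambda\cap[0,1)}\langle\Gamma e_z,e_z\rangle.$$

*Proof.* Let $V$ be the partial isometry in the polar decomposition of $L$, and put $v_z=Ve_z$. Since $VV^*=\Pi$ and $V^*V=\Gamma$,
$$\|\Pi k_t\|^2=\sum_zv_z(t)^2,\qquad\langle\Gamma e_z,e_z\rangle=\int v_z^2.$$
By stationarity, the mean of the first expression does not depend on $t$. It therefore equals
$$\sum_{i\in\mathbb Z}\mathbb E\sum_{z\in\Lambda\cap[i,i+1)}\int_0^1v_z^2=\sum_{i\in\mathbb Z}\mathbb E\sum_{z\in\Lambda\cap[0,1)}\int_{-i}^{1-i}v_z^2,$$
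which is the claimed value. $\square$

For any set $\Lambda$, let $\Pi_\Lambda$ project onto the closed span of $\{k_z:z\in\Lambda\}$. Then $I-\Pi_\Lambda$ projects onto the functions that vanish on $\Lambda$. If $\Lambda$ and $M$ are equivariant and $\delta$-separated, Lemma A.1 applied to $(I-\Pi_\Lambda)L_M$ gives
$$\mathbb E\|(\Pi_{\Lambda\cup M}-\Pi_\Lambda)k_t\|^2\le\mathbb E\,\#(M\cap[0,1)). \tag{10}$$

Now let
$$\Lambda=\Lambda(X)=\{z\in Z_\delta:c_z\ne0\text{ for some }c\in\ker L_{Z_\delta}\}.$$
Membership is equivalent to $\langle\Gamma_{Z_\delta}e_z,e_z\rangle<1$, so $\Lambda$ is measurable and equivariant. By ergodicity, it is almost surely empty or almost surely nonempty.

If $\Lambda$ is empty, then $\Gamma_{Z_\delta}=I$, and the expectation in Lemma IV.6 equals $\rho_\delta$. If it is nonempty, we will show that $\Pi_\Lambda=I$. Then $\Pi_{Z_\delta}=I$ as well, and by Lemma A.1 the expectation equals $|\Omega|$. Note that for each $w\in\Lambda$ there is a vector $c\in\ker L_\Lambda$ with $c_w\ne0$.

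*Step 1: Perturbing the crossings.* For $u>0$, put $X^u=X\cos u+\tilde X\sin u$ and $\Lambda^u=\Lambda(X^u)$. The process $X^u$ has the law of $X$, and $X^u\to X$ in $C^1$ on compact sets as $u\to0$.

It follows that $\Phi(X^u)\to\Phi(X)$ in probability for every measurable map $\Phi$ into a separable metric space. Indeed, by Lusin's theorem, $\Phi$ is uniformly continuous on a compact set that contains each of $X$ and $X^u$ with probability arbitrarily close to one.

Apply this to the counting measure of $\Lambda$, with the vague topology, and to the vectors $\Pi_\Lambda k_t$ for rational $t$. Along a sequence $u\downarrow0$, almost surely, $\Pi_{\Lambda^u}k_t\to\Pi_\Lambda k_t$ for all rational $t$, and every $z\in\Lambda$ is a limit of points $z^u\in\Lambda^u$. Since $\Theta$ is discrete, eventually $X^u(z^u)=X(z)$. A first-order expansion of this identity gives
$$\frac{z^u-z}u\to-\frac{\tilde X(z)}{X'(z)}. \tag{11}$$

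Call $z\in\Lambda$ *regular* at $u$ if $\Lambda^u$ has a point $z^u$ with
$$|z^u-z|\le\min\big\{\delta/4,\ u(1+|\tilde X(z)|/\delta)\big\}.$$
Such a point is unique. Let $M^u$ be the set of points of $\Lambda$ that are not regular. By (11) and $|X'(z)|\ge\delta$, each point is eventually regular. The intensity of $M^u$ thus tends to zero by dominated convergence.

For rational $t$, put
$$g^u=(I-\Pi_{\Lambda^u\cup M^u})k_t,\qquad g=(I-\Pi_\Lambda)k_t.$$
By (10), along a further subsequence, $g^u\to g$ in $\mathcal H$ almost surely for all rational $t$.

*Step 2: Differentiating a linear relation.* Let $c$ be one of the vectors $(I-\Gamma_\Lambda)e_w$, $w\in\Lambda$. These are countably many functions of $X$, and their span is dense in $\ker L_\Lambda$. The function $g^u$ vanishes on $M^u$ and on $\Lambda^u$. By the mean value theorem,
$$0=\frac1u\langle L_\Lambda c,g^u\rangle=-\sum_{z\text{ regular}}c_z\,\frac{z^u-z}u\,(g^u)'(\zeta_z^u), \tag{12}$$
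where $\zeta_z^u$ lies between $z$ and $z^u$. Put $\zeta_z^u=z$ at the other points of $\Lambda$.

The sequence $c_z(z^u-z)/u$, set to zero on $M^u$, is dominated by $|c_z|(1+|\tilde X(z)|/\delta)$. This bound is almost surely square summable, because $\tilde X$ is independent of $X$. By (11), the sequence converges in $\ell^2$ to $-c_z\tilde X(z)/X'(z)$.

The sequence $(g^u)'(\zeta_z^u)$ converges in $\ell^2$ to $g'(z)$. To see this, apply (8) to $(g^u-g)'$, and use (8) for $g'$ to dominate $g'(\zeta_z^u)-g'(z)$. Passing to the limit in (12) gives, almost surely,
$$\sum_{z\in\Lambda}c_za_z\tilde X(z)=0,\qquad\text{where }a_z=\frac{g'(z)}{X'(z)}.$$
Here $a\in\ell^2$, so the pointwise product $ac$ lies in $\ell^1$. Conditionally on $X$, the sum is Gaussian with variance
$$\int\Big|\sum_za_zc_ze^{2\pi ifz}\Big|^2F(df)\ge c_\Omega\|L_\Lambda(ac)\|^2.$$
Hence $ac\in\ker L_\Lambda$. Since $a$ is bounded, all of $\ker L_\Lambda$ is invariant under multiplication by $a$.

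*Step 3: Uniqueness.* Suppose $a_w\ne0$ for some $w\in\Lambda$. Since $a\in\ell^2$, the set $E=\{z:a_z=a_w\}$ is finite, and $a_w$ is an isolated point of the closure of the range of $a$. The indicator $1_E$ is therefore a uniform limit of polynomials in $a$.

Choose $c\in\ker L_\Lambda$ with $c_w\ne0$. Then $1_Ec$ is a nonzero, finitely supported element of $\ker L_\Lambda$. It defines a nonzero trigonometric polynomial that vanishes almost everywhere on $\Omega$, which is impossible. So $g'$ vanishes on $\Lambda$.

The functions $g=(I-\Pi_\Lambda)k_t$, with $t$ rational, span a dense subspace of $\mathcal N=\{h\in\mathcal H:h|_\Lambda=0\}$. Differentiation is bounded on $\mathcal H$, so it maps $\mathcal N$ into itself. Every $h\in\mathcal N$ thus vanishes to infinite order on the nonempty set $\Lambda$. Since $h$ is entire, $h=0$. Therefore $\Pi_\Lambda=I$. $\square$

## References

[1] D. Marco, E. J. Duarte-Melo, M. Liu, and D. L. Neuhoff, "On the many-to-one transport capacity of a dense wireless sensor network and the compressibility of its data," in *Proc. IPSN*, 2003.

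[2] D. Marco and D. L. Neuhoff, "Entropy of highly correlated quantized data," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

[3] A. Scaglione and S. D. Servetto, "On the interdependence of routing and data compression in multi-hop sensor networks," in *Proc. ACM MobiCom*, 2002.

[4] A. Kashyap, L. A. Lastras-Montaño, C. Xia, and Z. Liu, "Distributed source coding in dense sensor networks," arXiv:0710.3974, 2007.

[5] D. L. Neuhoff and S. S. Pradhan, "Information rates of densely sampled data: Distributed vector quantization and scalar quantization with transforms for Gaussian sources," *IEEE Trans. Inf. Theory*, vol. 59, no. 9, 2013.

[6] J. Magland, "Computing the entropy rate of a quantized stationary Gaussian process," arXiv:2609.18784, 2026.

[7] S. Shamai (Shitz), "Information rates by oversampling the sign of a bandlimited process," *IEEE Trans. Inf. Theory*, vol. 40, no. 4, 1994.

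[8] H. J. Landau, "Necessary density conditions for sampling and interpolation of certain entire functions," *Acta Math.*, vol. 117, 1967.

[9] B. C. Geiger and T. Koch, "On the information dimension of stochastic processes," *IEEE Trans. Inf. Theory*, vol. 65, no. 10, 2019.

[10] A. P. Korostelev and A. B. Tsybakov, *Minimax Theory of Image Reconstruction*. Springer, 1993.

[11] V. Chandrasekaran, M. B. Wakin, D. Baron, and R. G. Baraniuk, "Representation and compression of multidimensional piecewise functions using surflets," *IEEE Trans. Inf. Theory*, vol. 55, no. 1, 2009.

[12] D. Aldous and R. Lyons, "Processes on unimodular random networks," *Electron. J. Probab.*, vol. 12, 2007.

[13] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[14] H. Cramér and M. R. Leadbetter, *Stationary and Related Stochastic Processes*. Wiley, 1967.

[15] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*. Wiley, 2009.

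[16] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*. University of California Press, 1958.
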